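# The exact Bayes risk of two-class Gaussian clustering in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Ke and Wang located the statistical limit for clustering with rare and weak features up to a factor $p^{o(1)}$ in the signal strength. We remove this factor on the whole phase diagram. On two segments of their boundary we find the exact limiting error. On the third we prove that the error jumps from $1/2$ to $0$, and we locate the jump up to an additive $o(1)$ in $n\tau^2$. These results follow from a non-asymptotic formula for the Bayes risk. It holds in every dimension and for every prior satisfying a convex Poincaré inequality.

## 1. Introduction

We observe
$$X_i=\ell_i\mu+Z_i\in\mathbb R^p,\qquad i=1,\dots,n,$$
where the $\ell_i$ are uniform signs, $Z_i\sim N(0,I_p)$ and $\mu\sim\Pi$, all independent. The optimal clustering errors are
$$R_n=\inf_{\hat\ell}E\min_{s=\pm1}\frac1n\#\{i:\hat\ell_i\ne s\ell_i\},\qquad R_n^+=\inf_{\hat\ell}E\,\frac1n\#\{i:\hat\ell_i\ne \ell_i\}.$$
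Randomized estimators are allowed. The loss in [1] corresponds to $R_n^+$, and $R_n\le R_n^+\le 1/2$. Throughout, $z\sim N(0,1)$, $Q(x)=P(z>x)$ and $\operatorname{sgn}0=1$.

In the *rare/weak model*, $\theta,\beta\in(0,1)$ are fixed, $n=\lfloor p^\theta\rfloor$ and $\epsilon=p^{-\beta}$. The coordinates of $\mu$ are independent, equal to $\tau$ with probability $\epsilon$ and to $0$ otherwise.

### 1.1 Previous results

Jin, Ke and Wang [1, Theorems 1.1–1.2] take $\tau=p^{-\alpha}$. They prove that $R_n^+\to1/2$ if $\alpha>\eta$ and $R_n^+\to0$ if $\alpha<\eta$, where
$$\eta=\begin{cases}(1-2\beta)/2,&\beta<(1-\theta)/2,\\ \theta/2,&(1-\theta)/2<\beta<1-\theta,\\ (1-\beta)/2,&\beta>1-\theta.\end{cases}$$
Other work on sparse mixtures [2–5] gives thresholds up to constants or logarithms. Ndaoud [6] found the sharp exact-recovery threshold without sparsity.

Exact risk or information formulas are known in three settings:

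- For $p\asymp n$ and a fixed coordinate prior, see [7–10]. Reeves [11] allows more general priors in this scaling.
- Montanari and Wu [12] allow $p/n\to\infty$ with a fixed coordinate prior. They note that this excludes sublinear sparsity.
- Barbier and Macris [13] compute the mutual information under sublinear sparsity, for $p\asymp n$ and $\beta<1/3$.

None of these formulas covers the rare/weak model.

### 1.2 New results

Put
$$\psi(\gamma)=E\log\cosh(\gamma+\sqrt\gamma z)-\frac\gamma2,\qquad J(q)=\sup_{\gamma\ge0}\Big\{\frac{q\gamma}2-\psi(\gamma)\Big\}\quad(0\le q\le1).$$
For $(1-\theta)/2<\beta<1-\theta$, let
$$r=\big(\sqrt{1-\theta}-\sqrt{1-\theta-\beta}\big)^2,\qquad \kappa=\frac{\beta-r}{2r},\qquad b=\frac{\kappa(1+\kappa)}2,$$
$$\lambda_p=\begin{cases}(2\beta+\theta-1)\log p+\log(2\log2),&\beta<\frac34(1-\theta),\\[2pt] (2\beta+\theta-1)\log p+\log(4\log2),&\beta=\frac34(1-\theta),\\[2pt] 2r\log p+\dfrac1b\log\Big(4b(\log2)\sin(\pi\kappa)\sqrt{r(\log p)/\pi}\Big),&\beta>\frac34(1-\theta).\end{cases}$$

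**Theorem 1.** In the rare/weak model, let $\tau=\tau_p>0$ be any sequence and let $p\to\infty$. The following hold for $R_n$, and also for $R_n^+$.

**(a)** If $\beta<(1-\theta)/2$, then $R_n=Q(\tau\epsilon\sqrt p)+o(1)$.

**(b)** Let $\beta=(1-\theta)/2$ and $n\tau^2\to\lambda\in(0,\infty)$. For all but countably many $\lambda$, the function $(e^{\lambda q}-1)/2-J(q)$ has a unique maximizer $q_\lambda\in[0,1]$. For these $\lambda$, $R_n\to Q\big(\sqrt{\lambda e^{\lambda q_\lambda}}\big)$.

**(c)** If $(1-\theta)/2<\beta<1-\theta$, then for every fixed $x>0$,
$$n\tau^2\le\lambda_p-x\ \Longrightarrow\ R_n\to\tfrac12,\qquad n\tau^2\ge\lambda_p+x\ \Longrightarrow\ R_n\to0.$$

**(d)** If $\beta=1-\theta$, the same holds with $2(1\mp x)\beta\log p$ in place of $\lambda_p\mp x$.

**(e)** If $\beta>1-\theta$, then $R_n=Q(\tau\sqrt{p\epsilon})+o(1)$.

In (a), the simple aggregation rule $\operatorname{sgn}\sum_jX_i(j)$ of [1] attains the limit. In (e), the limit is the error of an oracle who knows $\mu$. In (c), the leading term of $\lambda_p$ equals the known boundary for *supervised* classification [14].

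Theorem 1 comes from a general result. Let $Y_t=t\mu+B_t$, where $B$ is an independent Brownian motion in $\mathbb R^p$. For integer $t$, observing $Y_t$ is equivalent to observing $t$ labelled samples. Define
$$D(t)=\mathrm{KL}\big(\mathrm{law}(Y_t)\,\|\,N(0,tI)\big),\qquad D^*(\gamma)=\sup_{t\ge0}\{t\gamma/2-D(t)\}.$$
For real $N>0$, let $\gamma_*(N)$ be any maximizer of
$$N\psi(\gamma)-D^*(\gamma),\qquad\gamma\ge0.$$

We say that $\Pi$ satisfies $\mathrm{CP}(\tau)$ if $E\|\mu\|^4<\infty$ and
$$\operatorname{Var}\varphi(\mu)\le\tau^2E\|\nabla\varphi(\mu)\|^2$$
for every convex $C^1$ function $\varphi$ of at most quadratic growth. This holds when the coordinates are independent and each lies in an interval of length $\tau$ [15, Theorem 3.17]. It also holds for Gaussian priors with covariance at most $\tau^2I$. A linear map multiplies $\tau$ by at most its norm, so known correlations between features are covered after whitening.

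**Theorem 2.** There is a universal constant $C$ with the following property. Let $n$ and $p$ be arbitrary, let $\Pi$ satisfy $\mathrm{CP}(\tau)$, and let $(\tau^2+1/n)^{1/60}\le\delta<1$. Then
$$Q\Big(\sqrt{\gamma_*((1+\delta)n)}\Big)-C\delta\ \le\ R_n\ \le\ Q\Big(\sqrt{\gamma_*((1-\delta)n)}\Big)+C\delta .$$
If $\Pi$ is supported on $[0,\infty)^p$, the same bounds hold for $R_n^+$.

The error term depends on neither $p$ nor $E\|\mu\|^2$. This is essential for Theorem 1(c), where both $p/n$ and $E\|\mu\|^2$ grow polynomially. The sample size is perturbed because $\gamma_*$ can jump.

We have not optimized the exponent $1/60$. Our estimator uses $\Pi$ and takes exponential time, and we make no claim about the computational conjectures in [1].

**Method and credit.** We exchange unlabelled samples, one at a time, for fractions of a labelled sample. This is a discrete form of adaptive interpolation [16], guided by the Hamilton–Jacobi viewpoint of Mourrat [17]. Deducing overlap concentration from the variance of the free energy follows [11, 16]. Approximate Gaussianity of the next observation was used for regression by Reeves and Pfister [18]. The new steps are the dimension-free estimates in Sections 3–4, the removal of labels in Section 5, and the treatment of unbounded signals in Section 6.

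## 2. Preliminaries

Besides standard inequalities from [15], we use two published results.

- **I-MMSE** [19]. For any prior with finite second moment,
$$D(t)=\frac12\int_0^tG(s)\,ds,\qquad G(s)=E\|E[\mu\mid Y_s]\|^2 .$$
- **Talagrand's inequality** [20]. For every probability measure $P$ and vector $v$,
$$W_2(P,N(v,I))^2\le2\,\mathrm{KL}(P\|N(v,I)).$$

The function $G$ is nondecreasing and bounded by $E\|\mu\|^2$. Hence
$$D^*(G(t))=tG(t)/2-D(t).\tag{1}$$

Applying I-MMSE to a uniform sign gives $\psi'=m/2$, where $m(\gamma)=E\tanh^2(\gamma+\sqrt\gamma z)$. The function $m$ is continuous and strictly increasing, with $m(0)=0$ and $m<1$. Comparison with the best linear estimator gives $m(\gamma)\ge\gamma/(1+\gamma)$, so
$$\psi(\gamma)\ge\frac{\gamma^2}{4(1+\gamma)}.\tag{2}$$
The mutual information $\gamma/2-\psi(\gamma)$ increases to $\log2$. Thus $J$ is continuous on $[0,1]$ and positive on $(0,1]$, with $J(0)=0$ and $J(1)=\log2$.

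Define
$$f(N,t)=\max_{\gamma\ge0}\{N\psi(\gamma)+t\gamma/2-D^*(\gamma)\},$$
and let $\gamma_*(N,t)$ be a maximizer, with $\gamma_*(N,0)=\gamma_*(N)$. Maximizers exist because $D^*$ is nonnegative, lower semicontinuous, zero at $0$, and infinite beyond $E\|\mu\|^2$.

The number $\gamma_*(N,t)/2$ is a subgradient of the convex function $f(N,\cdot)$. Likewise $\psi(\gamma_*(N))$ is a subgradient of $f(\cdot,0)$. So $\gamma_*(N,t)$ is nondecreasing in $t$, and $\gamma_*(N)$ is nondecreasing in $N$.

**Lemma 3.** Let $\gamma=\gamma_*(N)$ and $q_*=m(\gamma)$. Then $q_*$ maximizes $D(Nq)/N-J(q)$ on $[0,1]$, and
$$\gamma=G(Nq_*),\qquad \gamma\ge 2D(N)/N-2\log2.$$

*Proof.* For $q\in[0,1]$ put $\gamma'=G(Nq)$. By (1),
$$f(N,0)\ge D(Nq)-N\big(q\gamma'/2-\psi(\gamma')\big)\ge D(Nq)-NJ(q).$$
Conversely, $D^*(\gamma)\ge Nq_*\gamma/2-D(Nq_*)$ gives $f(N,0)\le D(Nq_*)-NJ(q_*)$. So $q_*$ is a maximizer, and equality holds in the display at $q=q_*$. Strict convexity of $\psi$ then forces $\gamma'=\gamma$. For the last claim, take $q=1$ and use $f(N,0)\le N\gamma/2$. ∎

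In Sections 3–6 we assume the hypotheses of Theorem 2, and $C$ denotes universal constants. We may assume that $\delta$ is below a small universal constant. Note that $n\ge\delta^{-60}$.

## 3. Dimension-free estimates

Extend the sample to an infinite sequence. Let $\mathcal F_{k,t}$ be generated by $X_1,\dots,X_k$ and $(Y_s)_{s\le t}$. The log-likelihood ratio of these data against pure noise is
$$S_{k,t}=\log\int e^{\langle v,Y_t\rangle-(k+t)\|v\|^2/2}\prod_{i\le k}\cosh\langle v,X_i\rangle\,\Pi(dv).$$
Set
$$F(k,t)=ES_{k,t},\qquad\hat\mu_{k,t}=E[\mu\mid\mathcal F_{k,t}],\qquad\Gamma_{k,t}=\|\hat\mu_{k,t}\|^2,\qquad g(k,t)=E\Gamma_{k,t}.$$
Let $u_{k,t}=\hat\mu_{k,t}/\|\hat\mu_{k,t}\|$, or the first basis vector if $\hat\mu_{k,t}=0$.

We have $F(0,\cdot)=D$ and $g(0,\cdot)=G$, and $g$ is nondecreasing in $t$. Revealing $\ell_k$ replaces $Y_t$ by the sufficient statistic $Y_t+\ell_kX_k$. Therefore
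$$g(k,t)\le g(k-1,t+1)\le\dots\le G(k+t).\tag{3}$$
Applying I-MMSE to the posterior gives
$$F(k,t+h)-F(k,t)=\frac12\int_t^{t+h}g(k,s)\,ds.\tag{4}$$

**Lemma 4.** If $k+t\le2n$, then $\operatorname{Var}S_{k,t}\le4n^2\delta^{60}G(k+t)$.

*Proof.* Assume $k+t>0$. As a function of $(Y_t,X_1,\dots,X_k)$, $S=S_{k,t}$ is a log-Laplace transform. It is smooth, convex and of at most quadratic growth. Its gradients are
$$\nabla_{Y_t}S=\hat\mu_{k,t},\qquad\nabla_{X_i}S=E[\ell_i\mu\mid\mathcal F_{k,t}].$$
Each has mean square norm at most $G(k+t)$, by (3). For the second, first condition also on $\ell_i$ and use Jensen's inequality.

Since $S$ is even in each $X_i$, we may evaluate it at $Y_t=t\mu+B_t$ and $\ell_iX_i=\mu+\ell_iZ_i$. The Gaussian Poincaré inequality gives
$$E\operatorname{Var}(S\mid\mu)\le(k+t)G(k+t).$$
The function $\mu\mapsto E[S\mid\mu]$ is convex, with gradient $E[t\nabla_{Y_t}S+\sum_i\ell_i\nabla_{X_i}S\mid\mu]$. By $\mathrm{CP}(\tau)$, its variance is at most $\tau^2(k+t)^2G(k+t)$. Add the two bounds. ∎

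**Lemma 5.** Fix $k,t$ and drop them from the notation. For $h>0$ put
$$\Delta_h=g(k,t+h)-g(k,t),\qquad\sigma=2n\delta^{30}\sqrt{G(k+t+h)}.$$
The following hold, where (a) and (b) require $k+t+h\le2n$.

**(a)** $E|\Gamma-g|\le2\Delta_h+4\sigma/h$.

**(b)** $E(\langle u,\mu\rangle-\sqrt g)^2\le4\Delta_h+(4\sigma+1)/h$.

**(c)** $|F(k+1,t)-F(k,t)-E\psi(\Gamma)|\le\Delta_1/2+\sqrt{g\Delta_1}$.

**(d)** Every guess of $\ell_{k+1}$ based on $\mathcal F_{k+1,t}$ errs with probability at least $Q(\sqrt g)-\sqrt{\Delta_1}/2$.

*Proof.* Let $P_h$ be the conditional law of $(Y_{t+h}-Y_t)/\sqrt h$ given $\mathcal F=\mathcal F_{k,t}$. Its mean is $\sqrt h\hat\mu$. Put $K_h=\mathrm{KL}(P_h\|N(\sqrt h\hat\mu,I))$. Then
$$E[S_{k,t+h}-S_{k,t}\mid\mathcal F]=\mathrm{KL}(P_h\|N(0,I))=h\Gamma/2+K_h.\tag{5}$$
Taking expectations and using (4) gives $EK_h\le h\Delta_h/2$.

(a) Center (5) and take $L^1$ norms. The left side contributes at most $2\sigma$ by Lemma 4. Since $K_h\ge0$, it contributes at most $2EK_h$.

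(b) Let $v=\operatorname{Var}(\langle u,\mu\rangle\mid\mathcal F)$. The projections of $P_h$ and $N(\sqrt h\hat\mu,I)$ on $u$ have standard deviations $\sqrt{1+hv}$ and $1$. Talagrand's inequality gives
$$\sqrt{1+hv}\le1+\sqrt{2K_h},$$
so $hv\le1+4K_h$ and $Ev\le1/h+2\Delta_h$. The conditional mean of $\langle u,\mu\rangle$ is $\sqrt\Gamma$, and $(\sqrt\Gamma-\sqrt g)^2\le|\Gamma-g|$. Now apply (a).

(c) Let $\bar P$ and $\bar N$ be the symmetrizations of $P_1$ and $N(\hat\mu,I)$ under $x\mapsto-x$. The conditional law of $X_{k+1}$ is $\bar P$, so
$$F(k+1,t)-F(k,t)=E\,\mathrm{KL}(\bar P\|N(0,I)).$$
The log-density of $\bar N$ against $N(0,I)$ is the even function $\varphi(x)=\log\cosh\langle\hat\mu,x\rangle-\Gamma/2$. Thus
$$\mathrm{KL}(\bar P\|N(0,I))=\mathrm{KL}(\bar P\|\bar N)+\int\varphi\,dP_1.$$
The first term lies in $[0,K_1]$ by data processing. The function $\varphi$ is $\sqrt\Gamma$-Lipschitz and has mean $\psi(\Gamma)$ under $N(\hat\mu,I)$. So the second term is within $\sqrt{2\Gamma K_1}$ of $\psi(\Gamma)$. Apply Cauchy–Schwarz.

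(d) If $P_1$ were $N(\hat\mu,I)$, the optimal conditional error would be $Q(\sqrt\Gamma)$. By Pinsker's inequality, this replacement changes any error probability by at most $\sqrt{K_1/2}$. Take expectations and use convexity of $x\mapsto Q(\sqrt x)$. ∎

## 4. The variational formula

Put $T=\lceil\delta^5n\rceil$ and $h=\lceil\delta^{15}n\rceil$.

**Proposition 6.** Let $1\le N\le n$ be an integer with $G(N+4T)\le\delta^{-2}$. Then
$$g(N,T)\le\gamma_*(N,3T)+C\delta^3,\qquad g(N,2T)\ge\gamma_*(N)-C\delta^3.$$

*Proof.* **One step.** For $0\le k\le N$ and $0\le s\le N-k+3T$, (3) gives $g(k,s+h)\le\delta^{-2}$. In Lemma 5 we also have $\sigma/h\le2\delta^{14}$. Define
$$\mathcal E(k,s)=\delta^{14}+\Delta_h(k,s)+\delta^{-1}\sqrt{\Delta_1(k,s)}.$$
Over this range of $s$, telescoping gives $\int\Delta_h\le h\delta^{-2}$ and $\int\Delta_1\le\delta^{-2}$. By Cauchy–Schwarz,
$$\int_0^{N-k+3T}\mathcal E(k,s)\,ds\le2n\delta^{14}+h\delta^{-2}+\sqrt{2n}\,\delta^{-2}\le Cn\delta^{13}.\tag{6}$$
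Since $\psi$ is $\frac12$-Lipschitz, (4) and Lemma 5(a),(c) show that for every $q\in[0,1]$,
$$\big|F(k+1,s)-F(k,s+q)-\psi(g(k,s))+q\,g(k,s)/2\big|\le C\mathcal E(k,s).\tag{7}$$

**Two paths.** Given $t\in[0,3T]$ and numbers $q_k\in[0,1]$, define for $k=N-1,\dots,0$
$$t_N=t,\qquad g_k=g(k,t_{k+1}),\qquad t_k=t_{k+1}+q_k.$$
Summing (7) along this path gives
$$|F(N,t)-H|\le C\sum_{k<N}\mathcal E(k,t_{k+1}),\qquad H=D(t_0)+\sum_{k<N}\big(\psi(g_k)-q_kg_k/2\big).\tag{8}$$

First take $\gamma=\gamma_*(N,t)$ and $q_k=m(\gamma)$ for all $k$. Convexity gives $\psi(g_k)-q_kg_k/2\ge\psi(\gamma)-q_k\gamma/2$. Also $D(t_0)\ge t_0\gamma/2-D^*(\gamma)$. Since $t_0=t+\sum q_k$, we get $H\ge f(N,t)$.

Next choose $q_k=m(g_k)$ recursively, and put $\gamma=G(t_0)$. Now convexity gives $\psi(g_k)-q_kg_k/2\le\psi(\gamma)-q_k\gamma/2$. By (1), $D(t_0)=t_0\gamma/2-D^*(\gamma)$. So $H\le f(N,t)$.

On both paths every $q_k$ is nondecreasing in $t$; on the second this follows by downward induction on $k$. Hence $t\mapsto t_{k+1}$ does not decrease distances, and the image of Lebesgue measure under it is at most Lebesgue measure. Integrating (8) and using (6),
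$$\int_0^{3T}|F(N,t)-f(N,t)|\,dt\le Cn^2\delta^{13}\le C\delta^3T^2.\tag{9}$$

**Slopes.** For $t\in[T,2T]$,
$$F(N,t+T)-F(N,t)\ge\tfrac T2g(N,T),\qquad f(N,t+T)-f(N,t)\le\tfrac T2\gamma_*(N,3T).$$
For $t\in[0,T]$,
$$F(N,t+T)-F(N,t)\le\tfrac T2g(N,2T),\qquad f(N,t+T)-f(N,t)\ge\tfrac T2\gamma_*(N).$$
Integrate each pair over its interval and apply (9). ∎

## 5. Removing the labels

To simulate labelled data we try every labelling of a subsample. We then select among the resulting directions by their variance on held-out data.

**Lemma 7.** Let $t>0$, $k+t\le(1-\delta/2)n$ and $x=(t+\log n)/(\delta n)$. If $P(\langle u_{k,t},\mu\rangle<a)\le\alpha$, then
$$R_n\le Q\big(a-C(x^{1/4}+x^{1/2})\big)+\alpha+\delta.$$
If $\Pi$ is supported on $[0,\infty)^p$, the same bound holds for $R_n^+$.

*Proof.* **Lists.** Reserve a set $V$ of $M=\lceil\delta n/4\rceil$ indices, and let $\bar t=\lceil t\rceil$. For each $i\notin V$, fix disjoint sets $I_i,I_i'$ of sizes $k,\bar t$ that avoid $V\cup\{i\}$. For every $s\in\{\pm1\}^{I_i'}$, compute $u_{k,t}$ from $(X_j)_{j\in I_i}$, with $Y_t$ replaced by
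$$\frac t{\bar t}\sum_{j\in I_i'}s_jX_j+\sqrt{t-t^2/\bar t}\;Z'.$$
Here $Z'$ is an independent standard Gaussian vector. Call the resulting list $\mathcal U_i$, and put $\mathcal U=\bigcup_i\mathcal U_i$.

Write $a_u=\langle u,\mu\rangle$. The true labelling reproduces the law of $Y_t$ given $\mu$. So with probability at least $1-\alpha$, some $u\in\mathcal U_i$ has $a_u\ge a$.

**Validation.** For $u,u'\in\mathcal U$ define
$$c(u,u')=\frac1M\sum_{j\in V}\langle u,X_j\rangle\langle u',X_j\rangle-\langle u,u'\rangle .$$
Let $\xi(u,u')$ be the same expression with $Z_j$ in place of $X_j$. Put $\zeta_u=M^{-1}\sum_{j\in V}\ell_j\langle u,Z_j\rangle$ and $\tilde a_u=a_u+\zeta_u$. Then
$$c(u,u')=\tilde a_u\tilde a_{u'}-\zeta_u\zeta_{u'}+\xi(u,u').$$
The list $\mathcal U$ has at most $n2^{\bar t}$ elements and is independent of $(\ell_j,Z_j)_{j\in V}$. Take $\rho=C\sqrt x$ with $C$ large. By Bernstein's inequality and a union bound, with probability at least $1-1/n$ all $|\zeta_u|\le\rho$ and all $|\xi(u,u')|\le\rho+\rho^2$. On this event, with $\nu=\sqrt{\rho+2\rho^2}$,
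$$|\tilde a_u-a_u|\le\nu,\qquad|c(u,u')-\tilde a_u\tilde a_{u'}|\le\nu^2\qquad(u,u'\in\mathcal U).\tag{10}$$

**The estimator.** It suffices to prove $R_n\le Q(a-5\nu)+\alpha+\delta$. This is trivial if $a\le5\nu$, so assume $a>5\nu$. Let $u_i$ maximize $c(u,u)$ over $\mathcal U_i$, and let $u_0$ maximize it over $\mathcal U$. Label $V$ arbitrarily, and for $i\notin V$ set
$$\hat\ell_i=\operatorname{sgn}c(u_i,u_0)\cdot\operatorname{sgn}\langle u_i,X_i\rangle.$$

Let $s_0=\operatorname{sgn}\tilde a_{u_0}$. Suppose that (10) holds and that some $u\in\mathcal U_i$ has $a_u\ge a$. Then $\tilde a_{u_i}^2$ and $\tilde a_{u_0}^2$ are at least $(a-\nu)^2-2\nu^2$. So $|\tilde a_{u_i}|$ and $|\tilde a_{u_0}|$ are at least $a-3\nu>2\nu$. It follows that
$$|a_{u_i}|\ge a-4\nu,\qquad\operatorname{sgn}c(u_i,u_0)=s_0\operatorname{sgn}a_{u_i}.$$
In this situation $\hat\ell_i\ne s_0\ell_i$ forces
$$\ell_i\operatorname{sgn}(a_{u_i})\langle u_i,Z_i\rangle\le-(a-4\nu).$$
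The left side is standard normal, because $(u_i,\mu,\ell_i)$ is independent of $Z_i$. Hence
$$P(\hat\ell_i\ne s_0\ell_i)\le Q(a-4\nu)+\alpha+1/n.$$
Average over $i$ and use $(M+1)/n\le\delta$.

If $\Pi$ is supported on $[0,\infty)^p$, every $u\in\mathcal U$ has nonnegative coordinates, so $a_u\ge0$. The same proof then applies to $\hat\ell_i=\operatorname{sgn}\langle u_i,X_i\rangle$ with $s_0=1$. ∎

## 6. Proof of Theorem 2

### Lower bound

Let $N'=(1+\delta)n$ and $\gamma'=\gamma_*(N')$.

Suppose first that $G(n+4T)>\delta^{-2}$. Then $D(N')\ge(\delta n-4T)\delta^{-2}/2\ge n/(4\delta)$. Lemma 3 gives $\gamma'\ge1/(4\delta)-2$. So $Q(\sqrt{\gamma'})\le C\delta$, and there is nothing to prove.

Now suppose that $G(n+4T)\le\delta^{-2}$, and let $\gamma=\gamma_*(n,3T)$. Adding the optimality inequalities for $\gamma$ and $\gamma'$ gives
$$\delta n\,(\psi(\gamma)-\psi(\gamma'))\le3T(\gamma-\gamma')/2.$$
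If $\gamma>\gamma'$, convexity yields $\psi(\gamma)/\gamma\le3\delta^4$, so $\gamma\le C\delta^4$ by (2). In all cases $\gamma\le\gamma'+C\delta^4$. By Proposition 6,
$$g(n,T)\le\gamma'+C\delta^3.$$

By telescoping, some integer $j\in[T/2,T]$ has $\Delta_1(n,j)\le2\delta^{-2}/T\le\delta^2$. Apply Lemma 5(d) at $(n,j)$. Any rule that classifies a new sample using $j$ labelled and at most $n$ unlabelled samples errs with probability at least
$$e_0=Q(\sqrt{\gamma'})-C\delta.$$

Let $\hat\ell$ be any clustering rule and put $O=n^{-1}\sum_i\hat\ell_i\ell_i$. Its loss is $(1-|O|)/2$. Draw a uniform $j$-subset $I$ of the indices. Let $O_I$ be the average of $\hat\ell_i\ell_i$ over $I$, and let $s=\operatorname{sgn}O_I$. Then
$$|O|\le sO+2|O-O_I|,\qquad E|O-O_I|\le j^{-1/2}.$$
For $i\notin I$, the guess $s\hat\ell_i$ uses only $j$ labels. So $E[s\hat\ell_i\ell_i\mid I]\le1-2e_0$. Therefore
$$E|O|\le1-2e_0+j/n+2j^{-1/2},$$
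and $R_n^+\ge R_n\ge Q(\sqrt{\gamma'})-C\delta$.

### Upper bound

Let $N=\lfloor(1-\delta)n\rfloor+1$, so that $\gamma_*(N)\ge\gamma_*((1-\delta)n)$.

**Case 1: $G(N+4T)\le\delta^{-2}$.** By telescoping, some $t\in[2T,3T]$ has $\Delta_h(N,t)\le h\delta^{-2}/T\le2\delta^8$. Lemma 5(b) gives
$$E\big(\langle u_{N,t},\mu\rangle-\sqrt{g(N,t)}\big)^2\le C\delta^8.$$
Apply Lemma 7 with $a=\sqrt{g(N,t)}-\delta$ and $\alpha=C\delta^6$. Here $x\le C\delta^4$, and Proposition 6 gives $a\ge\sqrt{\gamma_*(N)}-C\delta$. The required bound follows.

**Case 2: $G(N+4T)>\delta^{-2}$.** We show that the risk is at most $C\delta$. For $j\ge0$ put
$$s_0=N+4T,\qquad h_j=\delta^{15}n(1+\delta)^{-j/2},\qquad s_{j+1}=s_j+h_j.$$
Since $\sum_jh_j\le C\delta^{14}n$, every $s_j$ is at most $(1-\delta/2)n$. As $G$ is bounded, there is a first $j$ with $G(s_{j+1})\le(1+\delta)G(s_j)$.

For this $j$, the value $g=G(s_j)$ is at least $(1+\delta)^j\delta^{-2}$. Hence $1/h_j\le\sqrt g/(\delta^{14}n)$. Lemma 5(b), at $(0,s_j)$ with step $h_j$, gives
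$$E\big(\langle u_{0,s_j},\mu\rangle-\sqrt g\big)^2\le4\delta g+\big(8n\delta^{30}\sqrt{2g}+1\big)\frac{\sqrt g}{\delta^{14}n}\le C\delta g.$$
Apply Lemma 7 with $a=\sqrt g/2\ge1/(2\delta)$ and $\alpha=C\delta$. Since $x\le2/\delta$, we get $R_n\le C\delta$.

In both cases Lemma 7 also gives the assertion about $R_n^+$. ∎

## 7. Proof of Theorem 1

Constants may now depend on the fixed parameters. Both risks are nonincreasing in $\tau$, since $\rho X+\sqrt{1-\rho^2}Z'$, with fresh noise $Z'$, follows the model with signal $\rho\tau$. By this monotonicity and passage to subsequences, it suffices to treat the critical sequences specified below.

For each of them $\tau\le p^{-c}$ for some $c>0$. We apply Theorem 2 with $\delta=(\tau^2+1/n)^{1/60}$, so that $\delta\log p\to0$. It remains to find the limit of $\gamma_*=\gamma_*(N)$ for $N=(1\pm\delta)n$. Write $q_*=m(\gamma_*)$.

Let $L(x)=1/(1+e^{-x})$ and $A=\log((1-\epsilon)/\epsilon)$. Coordinatewise Bayes' rule and the identity $E\hat\mu_j^2=E\mu_j\hat\mu_j$ give
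$$G(t)=p\tau^2w(t\tau^2),\qquad D(t)=p\,d(t\tau^2),$$
where
$$w(\lambda)=\epsilon\,E\,L(\lambda/2+\sqrt\lambda z-A),\qquad d(\lambda)=\frac12\int_0^\lambda w(y)\,dy .$$
The function $w$ is nondecreasing and $w(0)=\epsilon^2$. Using $L(x)=e^xL(-x)$ and a Gaussian change of measure,
$$w(\lambda)=\frac{\epsilon^2e^\lambda}{1-\epsilon}\,E\,L(A-3\lambda/2-\sqrt\lambda z).\tag{11}$$
Writing out the Gaussian density instead, with $\kappa_\lambda=A/\lambda-1/2$,
$$w(\lambda)=\frac{\epsilon\,e^{-\lambda\kappa_\lambda^2/2}}{\sqrt{2\pi\lambda}}\int_{\mathbb R}L(y)e^{-\kappa_\lambda y-y^2/(2\lambda)}\,dy.\tag{12}$$
We also use Euler's integral $\int_{\mathbb R}L(y)e^{-ky}dy=\pi/\sin(\pi k)$ for $0<k<1$.

**Part (a).** Suppose $p\epsilon^2\tau^2\to c\in(0,\infty)$. Then $N\tau^2\to0$, and (11) shows that $G\to c$ uniformly on $[0,N]$. By Lemma 3, $\gamma_*\to c$.

**Part (b).** Here $p\epsilon^2\sim n$. By (11), uniformly in $q\in[0,1]$,
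$$D(Nq)/N\to(e^{\lambda q}-1)/2,\qquad G(Nq)\to\lambda e^{\lambda q}.$$
If $q_\lambda$ is unique, Lemma 3 gives $q_*\to q_\lambda$ and $\gamma_*\to\lambda e^{\lambda q_\lambda}$.

For $\lambda<\lambda'$, the function $e^{\lambda'q}-e^{\lambda q}$ is strictly increasing in $q$. So every maximizer for $\lambda$ is at most every maximizer for $\lambda'$. The intervals spanned by the maximizers thus have disjoint interiors, and only countably many are nondegenerate.

**Part (c).** We claim that there is $b'>0$ such that, for every fixed real $x$,
$$\lambda=\lambda_p+x+o(1)\quad\Longrightarrow\quad p\,d(\lambda)/n\to e^{b'x}\log2.\tag{13}$$

Suppose first that $\beta\le\frac34(1-\theta)$. Then $\lambda\asymp\log p$ and
$$A-3\lambda/2=2\big(\tfrac34(1-\theta)-\beta\big)\log p+O(1).$$
For fixed $y$, the expectation in (11) at $\lambda-y$ tends to a limit $\omega$. Here $\omega=1$ if $\beta<\frac34(1-\theta)$, and $\omega=1/2$ in the case of equality. Dominated convergence gives
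$$d(\lambda)=\frac12\int_0^\lambda w(\lambda-y)\,dy\sim\frac\omega2\,\epsilon^2e^\lambda.$$
This is (13) with $b'=1$.

Now suppose that $\beta>\frac34(1-\theta)$. Then $0<\kappa<1$ and $r\kappa^2=1-\theta-\beta$. Put $\lambda^0=2r\log p$, so that $\kappa_{\lambda^0}=\kappa+O(\epsilon)$. Fix a small $c_0>0$. For $|s/\lambda^0-1|\le c_0$, the number $\kappa_s$ stays in a compact subset of $(0,1)$. By (12), uniformly over such $s$,
$$w(s)\sim\frac{\epsilon\,e^{U(s)}}{\sqrt{2\pi s}}\,\frac\pi{\sin(\pi\kappa_s)},\qquad U(s)=-\frac{s\kappa_s^2}2,\qquad U'(s)=\frac{\kappa_s(1+\kappa_s)}2.$$

Let $\lambda=\lambda^0+O(\log\log p)$. Then $w(\lambda-y)/w(\lambda)\to e^{-by}$ for each fixed $y$. This ratio is at most $Ce^{-cy}$ for $0\le y\le c_0\lambda^0/2$. By monotonicity of $w$, the bound extends to all $y\le\lambda$ with a smaller $c$. Dominated convergence gives $d(\lambda)\sim w(\lambda)/(2b)$.

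Moreover $U(\lambda)=U(\lambda^0)+b(\lambda-\lambda^0)+o(1)$ and $p\epsilon e^{U(\lambda^0)}\sim n$. Therefore
$$\frac{p\,d(\lambda)}n\sim\frac{e^{b(\lambda-\lambda^0)}}{4b\sin(\pi\kappa)}\sqrt{\frac\pi{r\log p}}.$$
This is (13) with $b'=b$.

Now take $n\tau^2=\lambda_p+x$ with $x\ne0$. Since $\delta\log p\to0$, we have $N\tau^2=\lambda_p+x+o(1)$. By (13) and monotonicity of $d$,
$$D(N)/N\to e^{b'x}\log2,\qquad D(Nq)/N\to0\quad\text{for each fixed }q<1.$$
Recall from Lemma 3 that $q_*$ maximizes $D(Nq)/N-J(q)$.

- If $x>0$, the value at $q=1$ has a positive limit. This forces $q_*\to1$, so $\gamma_*\to\infty$.
- If $x<0$, a subsequential limit of $q_*$ in $(0,1]$ would make the maximum eventually negative. But the value at $q=0$ is zero. So $q_*\to0$ and $\gamma_*\to0$.

**Part (d).** Here $p\epsilon\sim n$. Take $n\tau^2=2(1+x)\beta\log p$ with $0<|x|<1/2$.

If $x<0$, then $\kappa_{N\tau^2}$ has a limit in $(0,1)$. By (12) and Lemma 3, $\gamma_*\le G(N)\le Cp^{-c}\log p\to0$.

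If $x>0$, then $w(\lambda)/\epsilon\to1$ uniformly for $\lambda\ge(2+x)A$. So $D(N)/N\to\infty$, and Lemma 3 gives $\gamma_*\to\infty$.

**Part (e).** Suppose $p\epsilon\tau^2\to c\in(0,\infty)$. We have $D(t)=tp\epsilon\tau^2/2-I(\mu;Y_t)$. The mutual information is at most the entropy of $\mu$, which is $O(p\epsilon\log p)=o(n)$. So $D(Nq)/N\to cq/2$ uniformly in $q$. The unique maximizer of $cq/2-J(q)$ is $m(c)$. By Lemma 3, $q_*\to m(c)$, and hence $\gamma_*\to c$. ∎
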